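\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\Co}{\operatorname{Co}}
\newcommand{\tp}{\operatorname{Tp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sB}{\mathscr B}
\newcommand{\sS}{\mathscr S}
\newcommand{\sP}{\mathscr P}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The lifting property of coorbit spaces]{The Lifting Property of Coorbit Spaces, Toeplitz Operators, and Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that coorbit spaces have the lifting property on locally compact groups of arbitrary growth. For each moderate weight $\omega$, the exponential of the Toeplitz operator with symbol $\log\omega$ is an isomorphism from $\Co_{(\omega_0)}(\sB)$ onto $\Co_{(\omega_0/\omega)}(\sB)$. No form of Wiener's lemma is needed. For Lie groups we show that the Toeplitz operators $\tp_g(\omega)$ themselves are always isomorphisms if and only if the group has polynomial growth. Otherwise, for a generic window and every $p\ne2$, invertibility fails even for a smooth symbol that is bounded above and below. It also fails on the classical Bergman spaces.
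\end{abstract}

\maketitle

\section{Introduction}

A scale of weighted function spaces has the lifting property if a change of weight can be undone by an explicit isomorphism. For Besov spaces the isomorphism is a power of the Laplacian \cite{Tr}. Besov spaces, modulation spaces, Bergman spaces and shearlet spaces all arise from one construction, the coorbit theory of Feichtinger and Gr\"ochenig \cite{FG}. In this paper we solve the lifting problem in that generality, and we determine the Lie groups on which Toeplitz operators provide the isomorphisms.

Let $\pi$ be an irreducible, integrable unitary representation of a locally compact group $G$ on a Hilbert space $\cH$. For a \emph{window} $g$ set $V_gf(x)=(f,\pi(x)g)$. If $\sB$ is a function space and $\omega$ is a weight on $G$, then the \emph{coorbit space} $\Co_{(\omega)}(\sB)$ has the norm $\|\omega V_gf\|_{\sB}$. We write $\Co^p$ when $\sB=L^p(G)$ and $\omega=1$. The \emph{Toeplitz operator} with symbol $a$ is
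$$
\tp_g(a)f=\int_G a(x)\,V_gf(x)\,\pi(x)g\,dx .
$$

The reduced Heisenberg group gives the modulation spaces. In this case Gr\"ochenig and Toft \cite{GT1} proved that $\tp_g(\omega)$ is an isomorphism from $\Co_{(\omega_0)}(\sB)$ onto $\Co_{(\omega_0/\omega)}(\sB)$ for polynomially moderate weights and $\sB=L^{p,q}$. Their proof combines the calculus of Bony and Chemin \cite{BC} with the Wiener algebra property of Sj\"ostrand's class. Extensions to subexponential weights and to quasi-Banach spaces were given in \cite{GT2,ACT,TPT}. Balazs and Gr\"ochenig \cite{BG} proved an abstract version for frames that are localized with respect to an inverse-closed matrix algebra.

These results rest on spectral invariance, which is not available on groups such as the affine group (see the discussion in \cite{RVV}). Two questions therefore remain. Does the lifting property hold on such groups? If so, do Toeplitz operators still implement it?

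Our first theorem answers the first question. Here $v$ is any submultiplicative weight on $G$, $\sP_v$ is the class of weights that are moderate with respect to some power of $v$, and $\sS_v$ is the corresponding Schwartz class of windows. A window is \emph{normalized} if $\tp_g(1)=I$. Precise definitions are in Section~\ref{sec2}.

\begin{thm}\label{main1}
Assume that $G$ is a $\sigma$-compact locally compact group, $g\in\sS_v$ is normalized, $\omega,\omega_0\in\sP_v$, and $\sB$ is an invariant BF-space. Then the following hold.
\begin{enumerate}
\item The operator $\tp_g(\log\omega)$ is self-adjoint on its natural domain. For every $t\in\mathbf R$, $\exp(t\tp_g(\log\omega))$ induces an isomorphism from $\Co_{(\omega_0)}(\sB)$ onto $\Co_{(\omega_0/\omega^t)}(\sB)$.
\item For all large $n$, $\tp_g(\omega^{1/n})^n$ is an isomorphism from $\Co_{(\omega_0)}(\sB)$ onto $\Co_{(\omega_0/\omega)}(\sB)$.
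\end{enumerate}
\end{thm}

Neither the growth of $G$ nor that of $v$ is restricted. We prove a version for arbitrary measure spaces, which also covers quasi-Banach spaces and windows of limited decay.

The second question has a geometric answer. Let $|x|$ denote a word length on $G$.

\begin{thm}\label{main2}
Assume that $G$ is a Lie group with finitely many components, $v(x)=1+|x|$, and $\sS_v\neq\{0\}$.
\begin{enumerate}
\item If $G$ has polynomial growth, then $\tp_g(\omega)$ is an isomorphism from $\Co_{(\omega_0)}(\sB)$ onto $\Co_{(\omega_0/\omega)}(\sB)$ for all $g\in\sS_v\setminus\{0\}$, all $\omega,\omega_0\in\sP_v$ and all invariant BF-spaces $\sB$.
\item Otherwise there is a dense $G_\delta$-set of windows $g\in\sS_v$ with the following property. For every $p\in[1,\infty]\setminus\{2\}$ there is a smooth $\omega$ with $0<\inf\omega\le\sup\omega<\infty$ such that $\tp_g(\omega)$ is not invertible on $\Co^p$.
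\end{enumerate}
\end{thm}

Thus the theorem of Gr\"ochenig and Toft characterizes polynomial growth among Lie groups. Part (2) applies to wavelets, where $\Co^p=\dot B^{1/p-1/2}_{p,p}(\mathbf R)$, to shearlets, and to integrable discrete series. The natural windows of complex analysis are no exception. We show that for each $p\in(1,\infty)\setminus\{2\}$ there is a weight comparable to $1$ on the disc whose Bergman projection is unbounded on $L^p$. For radial weights this cannot happen, by a theorem of Zeytuncu \cite{Ze}.

The proofs draw on three groups of earlier ideas. Theorem~\ref{main1} applies Kato's transformation function \cite[Ch.~II, \S4]{Ka} to the projections $\omega^zP\omega^{-z}$. This way of conjugating an operator goes back to \cite{CRW}, and one-parameter groups generated by a quantization of $\log\omega$ appear in \cite{BC,ACT}.

Theorem~\ref{main2}(1) is close in substance to \cite{GT1,BG}. We give a short proof by means of the identity of Kerzman and Stein \cite{KS} and the estimate of Combes and Thomas \cite{CT}.

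Theorem~\ref{main2}(2) is the most delicate part. Jenkins \cite{Je1} used free semigroups to disprove Wiener's lemma. Tchamitchian and Lemari\'e constructed particular wavelet systems that behave well in $L^2$ and badly in $L^p$ (see \cite{MC}). Our task is to produce such behaviour on every Lie group of exponential growth, near every window, and with a \emph{positive} symbol. We do this by hiding a shift operator on a binary tree in a high derivative of the window.

We do not know whether (2) holds for every non-zero window, and we do not prove it for groups other than Lie groups.

Section~\ref{sec2} fixes the notation. Theorem~\ref{main1} is proved in Section~\ref{sec3} and Theorem~\ref{main2} in Section~\ref{sec4}. Section~\ref{sec5} treats Bergman spaces.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is a $\sigma$-compact locally compact group with left Haar measure $dx$ and modular function $\Delta$. We set $\check F(x)=F(x^{-1})$, $L_yF(x)=F(y^{-1}x)$ and $F*\Psi(x)=\int F(y)\Psi(y^{-1}x)\,dy$. We identify a function with the operator of multiplication by it.

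\subsection*{Weight Functions.}
Let $v\ge1$ be a locally bounded Borel function with $v(xy)\le v(x)v(y)$ and $\check v=v$. A measurable $\omega>0$ is \emph{$v$-moderate} if $\omega(x)\le Cv(y^{-1}x)\omega(y)$ for all $x,y$. The class $\sP_v$ consists of the weights that are $v^N$-moderate for some $N$. The weight $w_N=v^N(1+\Delta^{-1})$ is submultiplicative, and we put
$$
\|\Psi\|_{(N)}=\int_G|\Psi|\,w_N\,dx=\int_G(|\Psi|+|\check\Psi|)\,v^N\,dx .
$$

\subsection*{Function Spaces.}
A quasi-Banach space $\sB$ of measurable functions is \emph{solid} if $|F|\le|H|$ and $H\in\sB$ imply $F\in\sB$ and $\|F\|\le\|H\|$. We write $\sB_{(\omega)}=\{F;\ \omega F\in\sB\}$. An \emph{invariant BF-space} is a solid Banach space on $G$ such that
$$
\big\||F|*|\Psi|\big\|_{\sB}\le C\|F\|_{\sB}\|\Psi\|_{(N)}
$$
for some $C$ and $N$. By Schur's test $L^p(G)$ has this property with $C=1$ and $N=0$. If $\sB$ has it and $\omega\in\sP_v$, then so does $\sB_{(\omega)}$.

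An integral operator is \emph{dominated} by $\Psi$ if its kernel is bounded in modulus by $\Psi(y^{-1}x)$. If $\|\Psi\|_{(N)}<\infty$ for all $N$, then such an operator is bounded on every invariant BF-space. By Fubini's theorem, identities between such operators on $L^2$ are identities of kernels and hold on all these spaces.

\subsection*{Coorbit Spaces.}
Let $\pi$ be an irreducible unitary representation of $G$. We assume that there is a vector $\phi\ne0$ with $\|V_\phi\phi\|_{(N)}<\infty$ for all $N$. Then $\pi$ is square-integrable, and we scale $\phi$ so that $V_\phi:\cH\to L^2(G)$ is an isometry. Set
$$
\|g\|_{[N]}=\|V_\phi g\|_{(N)},\qquad \sS_v=\{g\in\cH;\ \|g\|_{[N]}<\infty\text{ for all }N\}.
$$
For $g,h\in\sS_v$ the operator $V_hV_g^*$ has the kernel $(\pi(y)g,\pi(x)h)$, so it is dominated by $|V_hg|$. We write $P_g=V_gV_g^*$.

By the correspondence principle of \cite{FG}, $V_\phi$ identifies the coorbit space $\Co(\sB)$ with $P_\phi\sB$, and one may take this as the definition. We set $\Co_{(\omega)}(\sB)=\Co(\sB_{(\omega)})$ and $\Co^p=\Co(L^p)$. The following facts are standard \cite{FG}. They follow from $V_\phi^*V_\phi=I$, Schur's lemma and the domination just noted.

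\begin{prop}\label{basic}
Assume that $g,h\in\sS_v$ and that $\sB$ is an invariant BF-space.
\begin{enumerate}
\item $\sS_v$ is a Fr\'echet space on which $\pi$ is strongly continuous. Moreover, $\|\pi(x)g\|_{[N]}\le w_N(x)\|g\|_{[N]}$ and $\|V_gh\|_{(N)}\le\|g\|_{[N]}\|h\|_{[N]}$.
\item The maps $V_g:\Co(\sB)\to\sB$ and $V_g^*:\sB\to\Co(\sB)$ have norm at most $C\|g\|_{[N]}$, where $C$ and $N$ do not depend on $g$.
\item If $g\ne0$, then $V_g^*V_g=c_gI$ with $c_g>0$. If $c_g=1$, then $V_g$ is an isomorphism from $\Co(\sB)$ onto $P_g\sB$.
\item $\Co^p\subseteq\Co^2=\cH$ for $1\le p\le2$, and $(\Co^p)'=\Co^{p'}$ for $1\le p<\infty$.
\end{enumerate}
\end{prop}

\subsection*{Toeplitz Operators.}
We have $\tp_g(a)=V_g^*aV_g$. If $g$ is normalized, that is $c_g=1$, then $V_g$ carries $\tp_g(a)$ into the operator $F\mapsto P_g(aF)$ on the range of $P_g$. The natural domain of $\tp_g(a)$ in $\cH$ is $\{f;\ aV_gf\in L^2\}$.

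\section{Identifications of coorbit spaces}\label{sec3}

The group structure plays no role in this section. Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $P$ be an orthogonal projection on $L^2(X)$ with a kernel $K$ such that $|K|$ is bounded on $L^2(X)$. For a measurable $\omega>0$ set
$$
b=\log\omega,\qquad P_z=\omega^zP\omega^{-z},\qquad M_\kappa(x,y)=|K(x,y)|\,e^{\kappa|b(x)-b(y)|}.
$$

\begin{thm}\label{abstract}
Assume that $\sB$ is a solid quasi-Banach space on $X$.
\begin{enumerate}
\item Let $M_\kappa$ be bounded on $\sB$ and on $L^2$ for some $\kappa>1$. Then $T=Pb$, with domain $\{F\in PL^2;\ bF\in L^2\}$, is self-adjoint in $PL^2$. There is an operator $U$, invertible on both $\sB$ and $L^2$ and given by a series that does not depend on $\sB$, such that
$$
e^T=U\omega\quad\text{on}\quad\dom e^T=PL^2\cap L^2_{(\omega)},
$$
and $U\omega$ is an isomorphism from $P\sB_{(\omega)}$ onto $P\sB$.
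\item Let $M_1$ be bounded on $\sB$, and let $t\mapsto P_t$ be continuous on $[0,1]$ in the operator norm of $\sB$. Then $(P\omega^{1/n})^n$ is an isomorphism from $P\sB_{(\omega)}$ onto $P\sB$ for all large $n$.
\end{enumerate}
The hypotheses of {\rm(1)} imply those of {\rm(2)}.
\end{thm}

\begin{proof}
By the Aoki--Rolewicz theorem we may assume that $\|\cdot\|_{\sB}^r$ is subadditive for some $r\in(0,1]$. The same then holds for the operator quasi-norm. The identity $P^2=P$ holds for kernels, so each $P_z$ below is idempotent on $\sB$. Multiplication by $\omega^t$ is an isomorphism from $P\sB_{(\omega^t)}$ onto $P_t\sB$.

(1) The $n$-th Taylor coefficient of $P_z$ has the kernel $K(x,y)(b(x)-b(y))^n/n!$, which is bounded in modulus by $\kappa^{-n}M_\kappa$. Hence $P_z$ is a norm convergent power series for $|z|<\kappa$, on $\sB$ and on $L^2$. This also proves the last assertion of the theorem. The series
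$$
D_z=P_z'P_z-P_zP_z'=\sum_nd_nz^n
$$
converges in the same disc. Let $U_z=\sum u_nz^n$ and $Z_z$ be the formal solutions of
$$
U_z'=-U_zD_z,\qquad Z_z'=D_zZ_z,\qquad U_0=Z_0=I .
$$
For $\rho<\kappa$ put $C_\rho=(\sum\|d_n\|^r\rho^{nr})^{1/r}$. The recursion $(n+1)u_{n+1}=-\sum_{i\le n}u_id_{n-i}$ gives
$$
\|u_{n+1}\|\rho^{n+1}\le\frac{\rho C_\rho}{n+1}\max_{i\le n}\|u_i\|\rho^i .
$$
So $\|u_n\|\rho^n$ is bounded, and $U_z$ converges for $|z|<\kappa$. The same argument applies to $Z_z$. The sums on $\sB$ and on $L^2$ agree on $\sB\cap L^2$, because norm convergence in either space implies convergence almost everywhere along a subsequence.

We have $(U_zZ_z)'=0$ and $(Z_zU_z)'=[D_z,Z_zU_z]$. Uniqueness of power series solutions gives $Z_z=U_z^{-1}$. Differentiating $P_z^2=P_z$ yields $P_z'=P_z'P_z+P_zP_z'$ and $P_zP_z'P_z=0$. Hence $[D_z,P_z]=P_z'$, and therefore $(U_zP_zZ_z)'=0$. This means that
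$$
U_zP_z=PU_z .
$$
Thus $U=U_1$ maps $P_1\sB$ isomorphically onto $P\sB$, and $U\omega$ is an isomorphism from $P\sB_{(\omega)}$ onto $P\sB$.

It remains to identify $U\omega$ on $L^2$. Let $B$ be the self-adjoint operator of multiplication by $b$. Since $BPF=PBF+P_0'F$ for $F\in\dom B$, the projection $P$ preserves $\dom B$. The operator $D_0=(I-P)BP+PB(I-P)$ is bounded and symmetric. Consequently
$$
A=B-D_0=PBP+(I-P)B(I-P)
$$
is self-adjoint on $\dom B$ and commutes with $P$. Its part in $PL^2$ is $T$.

For real $s$ with $|s|<\kappa$, the operator $Y_s=e^{isA}e^{-isB}$ satisfies $Y_s'=-iY_sD_{is}$ strongly. So $Y_sZ_{is}$ is constant, and $e^{isA}=U_{is}e^{isB}$. Let $F$ have compact spectral support with respect to $B$, and $H$ with respect to $A$. By analytic continuation from the imaginary axis,
$$
(F,e^{\bar zA}H)=(U_ze^{zB}F,H),\qquad|z|<\kappa .
$$
Take $z=1$. The vectors $H$ form a core for $e^A$, and the vectors $F$ form a core for $e^B$. Hence $Ue^B\subseteq e^A$. The same argument, applied to $e^{isB}=Z_{is}e^{isA}$, gives $Z_1e^A\subseteq e^B$. Thus $e^A=U\omega$, and we restrict this identity to $PL^2$.

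(2) Let $t=s+1/n$ with $s,t\in[0,1]$. After multiplication by the weights, the map $P\omega^{1/n}:P\sB_{(\omega^t)}\to P\sB_{(\omega^s)}$ becomes $P_s:P_t\sB\to P_s\sB$. On $P_t\sB$ we have $P_tP_s=I-P_t(P_t-P_s)$, and similarly with $s$ and $t$ exchanged. By uniform continuity both products are invertible for large $n$, uniformly in $s$. So each of the $n$ factors of $(P\omega^{1/n})^n$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem~\ref{abstract} with $P=P_g$, with $\omega^t$ in place of $\omega$, and with $\sB_{(\omega_0/\omega^t)}$ in place of $\sB$. The kernel $M_2$ is dominated by $C|V_gg|v^N$ for some $N$, so it is bounded on every invariant BF-space. The result follows from Proposition~\ref{basic}(3). The isomorphism in (1) is $V_g^*U\omega^tV_g$.
\end{proof}

\begin{rem}
The lifting property needs no extra decay of the window. Suppose only that $V_g$ is an isometry, that $\omega$ is $v$-moderate, that convolution with $L^1_{(w)}$ acts boundedly on $\sB$ and on $L^2$, and that $|V_gg|v\in L^1_{(w)}$. This is the usual hypothesis for defining both $\Co(\sB)$ and $\Co_{(\omega)}(\sB)$. For $s,t\in[0,1]$ the operator $P_t-P_s$ is dominated by
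$$
C|V_gg|\,v\,\min\big(1,|t-s|(1+\log v)\big).
$$
By dominated convergence Theorem~\ref{abstract}(2) applies.

Theorem~\ref{abstract} also applies to quasi-Banach coorbit spaces, where $\sB$ is a Wiener amalgam space \cite{VV}. For frames one takes $P$ to be the projection onto the range of the analysis operator. Only the decay of its matrix is then needed, and not the inverse-closedness assumed in \cite{BG}.
\end{rem}

\section{Isomorphism properties of Toeplitz operators}\label{sec4}

We now assume that $G$ is compactly generated. Let $|x|$ be the word length with respect to a compact symmetric generating neighbourhood of the identity, and let $d(x,y)=|y^{-1}x|$. We first state the positive result.

\begin{thm}\label{positive}
Assume that $v(x)=e^{\rho(|x|)}$, where $\rho$ is concave and increasing, $\rho(0)=0$ and $\rho(r)=o(r)$, and that $v^{-N_0}\in L^1(G)$ for some $N_0$. Let $g\in\sS_v\setminus\{0\}$ and $\omega,\omega_0\in\sP_v$, and let $\sB$ be an invariant BF-space. Then $\tp_g(\omega)$ is an isomorphism from $\Co_{(\omega_0)}(\sB)$ onto $\Co_{(\omega_0/\omega)}(\sB)$.
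\end{thm}

We call a bounded operator \emph{properly left invertible} if it has a bounded left inverse but is not invertible.

\begin{thm}\label{negative}
Assume that $G$ is a Lie group with finitely many components which does not have polynomial growth. Let $v$ be any submultiplicative weight with $\sS_v\ne\{0\}$, and let $1\le p<2$. Let $\mathcal U_p$ be the set of $g\in\sS_v$ such that $\tp_g(a)$ is properly left invertible on $\Co^p$ for some smooth $a$ with $\inf a>0$, all of whose left-invariant derivatives of order $\ge0$ are bounded. Then $\mathcal U_p$ is open and dense in $\sS_v$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (1) is Theorem~\ref{positive} with $\rho(r)=\log(1+r)$.

For (2) choose $p_n\uparrow2$. By Baire's theorem $\bigcap_n\mathcal U_{p_n}$ is a dense $G_\delta$-set. Let $g$ belong to it, and let $1\le p<2$. Choose $p_n>p$ and a symbol $a$ such that $T=\tp_g(a)$ is not onto on $\Co^{p_n}$. On $\cH$ the operator $T$ is invertible, since $T\ge c_g\inf a$. If it were invertible on $\Co^p$, then $V_\phi T^{-1}V_\phi^*$ would be bounded on $L^p$ and on $L^2$, hence on $L^{p_n}$. Then $T$ would be onto on $\Co^{p_n}$, a contradiction. The case $p>2$ follows by duality.
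\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We may assume that $g$ is normalized. Put $P=P_g$, $\vartheta=\omega^{1/2}$ and $E=\vartheta P\vartheta^{-1}$. The idempotent $E$ and its adjoint $E^*=\vartheta^{-1}P\vartheta$ are dominated by $\Psi=C|V_gg|v^{N_1}$ for some $N_1$. We have $\check\Psi=\Psi$. Since $V_gg$ is bounded, $\Psi v^N\in L^1\cap L^2$ for every $N$.

Let $Q$ be the orthogonal projection onto $EL^2$. Then
\begin{equation}\label{QE}
QE=E,\qquad EQ=Q=QE^*,\qquad E^*Q=E^* .
\end{equation}
The operator $S=E-E^*$ is skew-adjoint, so $\|(I+S)^{-1}\|\le1$. From $Q(I+S)=E$ and $Q=QE^*$ we get $Q=E(I+S)^{-1}E^*$. Hence $Q$ has the kernel
$$
Q(x,y)=\big((I+S)^{-1}e_y,e_x\big),\qquad e_x=\overline{E(x,\cdot)} .
$$

Fix $N$, and let $\rho_\eps(r)=\min(\eps r,N\rho(r))$. This function is increasing and subadditive, and $\rho_\eps\ge N\rho-C_\eps$. For $y\in G$ and $n>0$ put $u(z)=\exp\min(\rho_\eps(d(z,y)),n)$. Then $uSu^{-1}-S$ is dominated by $2\Psi\cdot(e^{\rho_\eps(|\cdot|)}-1)$. By dominated convergence its norm on $L^2$ is at most $1/2$ for some $\eps>0$ independent of $y$ and $n$. Thus $\|u(I+S)^{-1}u^{-1}\|\le2$, and
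$$
|Q(x,y)|\le2\|ue_y\|_2\|u^{-1}e_x\|_2\le2\|\Psi v^N\|_2^2\,u(x)^{-1}.
$$
Letting $n\to\infty$, we see that $Q$ is dominated by $C_Nv^{-N}$ for every $N$. Since $v^{-N_0}\in L^1$, it is bounded on all invariant BF-spaces.

Consequently $R=\vartheta^{-1}Q\vartheta^{-1}$ is bounded from $\sB_{(\omega_0/\omega)}$ to $\sB_{(\omega_0)}$. By \eqref{QE} we have $PR=R=RP$ and $R\omega P=P=P\omega R$. So $R$ is the inverse of $P\omega:P\sB_{(\omega_0)}\to P\sB_{(\omega_0/\omega)}$.
\end{proof}

The proof of Theorem~\ref{negative} requires three lemmas. Let $\mathbf W$ be the set of finite words in the letters $0$ and $1$, including the empty word $\emptyset$. On $\ell^p(\mathbf W)$ define the shift
$$
W\delta_\alpha=2^{-1/2}(\delta_{\alpha0}+\delta_{\alpha1}).
$$

\begin{lemma}\label{left}
\begin{enumerate}
\item The properly left invertible operators on a Banach space form an open set.
\item Let $S$ and $C$ be bounded operators between two Banach spaces, in opposite directions, and let $\eps\ne0$. If $\eps+CS$ is properly left invertible, then so is $\eps+SC$.
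\item For $1\le p<2$ the operator $(I-W)^*(I-W)$ is properly left invertible on $\ell^p(\mathbf W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $LA=I$ and $\|A'-A\|<1/\|L\|$, then $LA'$ is invertible, so $A'$ is left invertible. If $A'$ were invertible, then so would be $L$ and $A$.

(2) If $L$ is a left inverse of $\eps+CS$, then $\eps^{-1}(I-SLC)$ is a left inverse of $\eps+SC$. The same formula works for right inverses, and the roles of $S$ and $C$ can be exchanged.

(3) We have $W^*W=I$, and $W$ is not onto. Moreover, $(I-W)^*(I-W)=-(I-W^*)^2W$. The factor $I-W^*$ is invertible on $\ell^p$, because $\|W^*\|\le2^{1/2-1/p}<1$ there.
\end{proof}

\begin{lemma}\label{group}
Under the assumptions of Theorem~\ref{negative} there are $\gamma\in G$, $\lambda>1$ and a one-parameter subgroup $n_t=\exp(tX)$ such that
$$
\gamma n_t\gamma^{-1}=n_{t/\lambda},
$$
and $n_t\gamma^m$ leaves every compact set as $|t|+|m|\to\infty$, $m\in\mathbf Z$.
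\end{lemma}

\begin{proof}
By the theorem of Guivarc'h and Jenkins \cite{Gu,Je2}, a connected Lie group has polynomial growth if and only if all eigenvalues of all the maps $\ad Y$ are purely imaginary. So some $\ad Y$ has an eigenvalue $\zeta$ off the imaginary axis. After rescaling $Y$ we may assume that $\operatorname{Re}\zeta<0$ and $\operatorname{Im}\zeta\in2\pi\mathbf Z$. Put $\gamma=\exp Y$ and $\lambda=e^{-\zeta}$, and choose a real $X\ne0$ with $\Ad(\gamma)X=\lambda^{-1}X$.

The map $\ad X$ is non-zero, since $\Ad(\gamma)X\ne X$. It is nilpotent, since it is similar to $\lambda^{-1}\ad X$. Hence $\Ad(n_t)$ is a non-constant polynomial in $t$. If $n_t\gamma^m$ stays in a compact set, then $\Ad(n_t\gamma^m)X=\lambda^{-m}X$ shows that $m$ is bounded. Then $\Ad(n_t)$ is bounded, and so is $t$.
\end{proof}

For $h\in\sS_v$ and $\chi\in C_c(G)$ let $\pi(\chi)h=\int\chi(x)\pi(x)h\,dx\in\sS_v$. Then $\pi(y)\pi(\chi)h=\pi(L_y\chi)h$ and
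\begin{equation}\label{smooth}
(f,\pi(y)\pi(\chi)h)=\int_G\overline{L_y\chi}\,V_hf\,dx .
\end{equation}
A family $(x_\alpha)$ in $G$ is \emph{separated} if the sets $x_\alpha O$ are disjoint for some neighbourhood $O$ of the identity.

\begin{lemma}\label{sampling}
Assume that $(x_\alpha)$ is separated, $h\in\sS_v$, $1\le p\le2$, and that $\chi$ is continuous with support in a fixed compact set. Then
$$
S_\chi c=\sum_\alpha c_\alpha\pi(x_\alpha)\pi(\chi)h,\qquad
C_\chi f=\big((f,\pi(x_\alpha)\pi(\chi)h)\big)_\alpha
$$
define operators $\ell^p\to\Co^p$ and $\Co^p\to\ell^p$ of norm at most $C\|\chi\|_\infty$.
\end{lemma}

\begin{proof}
Let $Jc=\sum c_\alpha L_{x_\alpha}\chi$. The supports of the terms have bounded overlap, so $J:\ell^q\to L^q$ has norm at most $C\|\chi\|_\infty$ for all $1\le q\le\infty$. We have $S_\chi=V_h^*J$ and $C_\chi=J^*V_h$. Now use Proposition~\ref{basic}(2).
\end{proof}

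\begin{proof}[Proof of Theorem \ref{negative}]
For bounded $a$ the map $g\mapsto\tp_g(a)$ is continuous in operator norm, by Proposition~\ref{basic}(2). So $\mathcal U_p$ is open by Lemma~\ref{left}(1).

The non-zero vectors $\psi=\pi(\chi_0)h$, with $\chi_0\in C_c^\infty(G)$ and $h\in\sS_v$, are dense in $\sS_v$. Fix such a $\psi$, and fix $N$. We shall find $g\in\mathcal U_p$ with $\|g-\psi\|_{[N]}$ arbitrarily small.

\smallskip
\emph{Step 1. Derivatives of $\psi$.} Take $\gamma$, $\lambda$ and $n_t$ from Lemma~\ref{group}, and let $D=\frac d{dt}\pi(n_t)|_{t=0}$. Then
\begin{equation}\label{scaling}
D\,\pi(n_t\gamma^m)=\lambda^m\,\pi(n_t\gamma^m)\,D .
\end{equation}
Choose $k\ge1$ with $\lambda^{k-1}\ge w_N(\gamma)$, and set $e_i=D^i\psi$ for $0\le i\le k$. We have $e_i=\pi(\chi_i)h$, where $\chi_i=\frac{d^i}{dt^i}L_{n_t}\chi_0|_{t=0}$. All $\chi_i$ are supported in one compact set $\Omega$.

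The vectors $e_i$ are linearly independent. Otherwise $D$ would have an eigenvector $f\neq0$, and $|(f,\pi(n_t)f)|$ would be a positive constant. This is impossible, because $n_t\to\infty$ and the coefficients of a subrepresentation of the regular representation vanish at infinity.

\smallskip
\emph{Step 2. A tree in $G$.} Let $j$ be a large integer. For $\alpha=\alpha_0\cdots\alpha_{r-1}\in\mathbf W$ put
$$
x_\alpha=n_{\alpha_0}\gamma^{2j}\cdots n_{\alpha_{r-1}}\gamma^{2j}=n_{t_\alpha}\gamma^{2jr},\qquad
t_\alpha=\sum_{i<r}\alpha_i\lambda^{-2ji},\qquad y_\alpha=x_\alpha\gamma^j .
$$
Then $x_\alpha y_\beta=y_{\alpha\beta}$. Let $\Theta_j$ be the family of all $x_\alpha$ and $y_\alpha$. Its index set does not depend on $j$.

Let $\theta=n_t\gamma^{jm}$ and $\theta'=n_{t'}\gamma^{jm'}$ be two different members of this family. Then
$$
\theta^{-1}\theta'=n_{\lambda^{jm}(t'-t)}\,\gamma^{j(m'-m)} .
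$$
If $m\ne m'$, the exponent of $\gamma$ has modulus at least $j$. If $m=m'$, the two words are different and have the same length $r$, with $m\ge2r$. For $\lambda^{2j}\ge3$ this gives $|t'-t|\ge\frac12\lambda^{-2j(r-1)}$, and so $\lambda^{jm}|t'-t|\ge\frac12\lambda^{2j}$. By Lemma~\ref{group}, the elements $\theta^{-1}\theta'$ therefore all avoid any given compact set once $j$ is large. In particular $(x_\alpha)$ is separated.

By \eqref{smooth},
$$
|(\pi(\theta)e_i,\pi(\theta')e_l)|\le\|\chi_l\|_\infty\int_{\theta^{-1}\theta'\Omega}|V_he_i|\,dx .
$$
For fixed $\theta$ and large $j$, the sets $\theta^{-1}\theta'\Omega$ with $\theta'\ne\theta$ are disjoint and avoid any given compact set. Also $V_he_i\in L^1$. Hence the row and column sums of the entries with $\theta\ne\theta'$ tend to $0$ uniformly. By Schur's test, as $j\to\infty$,
\begin{equation}\label{gram}
\operatorname{Gram}\big(\pi(\theta)e_i\big)_{\theta\in\Theta_j,\,0\le i\le k}\ \longrightarrow\ I\otimes\operatorname{Gram}(e_0,\dots,e_k)
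\end{equation}
in the operator norm on $\ell^p$.

\smallskip
\emph{Step 3. The window.} Define
$$
g=\psi+\lambda^{j/2}\Big(\lambda^{-jk}\pi(y_\emptyset)-2^{-1/2}\lambda^{-3jk}\big(\pi(y_0)+\pi(y_1)\big)\Big)\psi ,
$$
where $y_\emptyset=\gamma^j$, $y_0=\gamma^{3j}$ and $y_1=n_1\gamma^{3j}$. Since $\lambda^{-k}w_N(\gamma)\le\lambda^{-1}$, we have $\|g-\psi\|_{[N]}\le C\lambda^{-j/2}$. Moreover, $g=\pi(\chi)h$ for some $\chi\in C_c^\infty(G)$ depending on $j$. By \eqref{scaling},
\begin{multline*}
\pi(x_\alpha)D^ig=\pi(x_\alpha)e_i+\lambda^{j/2-j(k-i)}\pi(y_\alpha)e_i\\
-2^{-1/2}\lambda^{j/2-3j(k-i)}\big(\pi(y_{\alpha0})+\pi(y_{\alpha1})\big)e_i .
\end{multline*}
Put $u_{\alpha,i}=\pi(x_\alpha)D^ig$ for $i<k$, and $u_{\alpha,k}=\lambda^{-j/2}\pi(x_\alpha)D^kg$. Up to terms with coefficients $O(\lambda^{-j/2})$, these vectors equal
$$
\pi(x_\alpha)e_i\quad(i<k)\qquad\text{and}\qquad
\pi(y_\alpha)e_k-2^{-1/2}\big(\pi(y_{\alpha0})+\pi(y_{\alpha1})\big)e_k .
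$$
The matrix expressing the $u_{\alpha,i}$ in terms of the $\pi(\theta)e_i$ has at most four non-zero entries in each row and column. So this matrix and its adjoint converge in operator norm on $\ell^p$. Together with \eqref{gram} this gives
$$
\operatorname{Gram}(u_{\alpha,i})\ \longrightarrow\
\big(I\otimes\operatorname{Gram}(e_0,\dots,e_{k-1})\big)\oplus\|e_k\|^2(I-W)^*(I-W).
$$
The first summand is invertible by Step 1. By Lemma~\ref{left}(3) the limit is properly left invertible on $\ell^p$. By Lemma~\ref{left}(1) so is $\operatorname{Gram}(u_{\alpha,i})$ for all large $j$. We fix such a $j$, with $g\neq0$ and $\|g-\psi\|_{[N]}$ as small as we please.

\smallskip
\emph{Step 4. The symbol.} Let $A$ be an invertible $(k+1)\times(k+1)$ matrix. Forming linear combinations with $A$ in the index $i$ changes a Gram matrix $\Gamma$ into $(I\otimes A)^*\Gamma(I\otimes A)$. This preserves proper left invertibility. In particular the Gram matrix of $(\pi(x_\alpha)D^ig)$ is properly left invertible.

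As $\tau\to0$, the functions $\tau^{-i}(L_{n_\tau}-I)^i\chi$ converge uniformly to $\frac{d^i}{dt^i}L_{n_t}\chi|_{t=0}$, with supports in a fixed compact set. By Lemmas~\ref{sampling} and~\ref{left}(1), we may thus replace $D^i$ by $\tau^{-i}(\pi(n_\tau)-I)^i$ for some small $\tau>0$. A triangular change of basis now shows that the Gram matrix of
$$
\pi(z)g,\qquad z\in\Lambda=(x_\alpha n_{l\tau})_{\alpha\in\mathbf W,\ 0\le l\le k},
$$
is properly left invertible on $\ell^p$.

This matrix equals $CS$, where $S:\ell^p\to\Co^p$ and $C:\Co^p\to\ell^p$ are the synthesis and analysis operators of the system. For small $\eps>0$, Lemma~\ref{left}(1) and (2) show that $\eps+SC$ is properly left invertible on $\Co^p$.

Finally, for $u\in G$ set
$$
T_uf=\sum_{z\in\Lambda}(f,\pi(zu)g)\,\pi(zu)g .
$$
Apply Lemma~\ref{sampling} to the functions $L_{n_{l\tau}u}\chi$. It shows that $T_u\to SC$ in operator norm on $\Co^p$ as $u$ tends to the identity. Choose $0\le\eta\in C_c^\infty(G)$ with $\int\eta\,dx=1$ and small support around the identity, and put
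$$
a(x)=\frac{\eps}{c_g}+\sum_{z\in\Lambda}\eta(z^{-1}x).
$$
The supports of the terms have bounded overlap, so $a$ has the required bounds. We have $\tp_g(a)=\eps+\int\eta(u)T_u\,du$, which is as close to $\eps+SC$ as we wish. Hence $g\in\mathcal U_p$.
\end{proof}

\section{Examples of non-bijective Toeplitz operators on Bergman spaces}\label{sec5}

Theorem~\ref{negative} concerns generic windows. The lowest weight vectors, which give the Bergman spaces, need a separate argument.

For $\alpha>-1$ let $dv_\alpha$ be the measure $(1-|z|^2)^\alpha dv$ on the unit ball of $\mathbf C^n$. Let $A^p_\alpha$ be the space of holomorphic functions in $L^p(dv_\alpha)$. For $1<p<\infty$ its dual is $A^{p'}_\alpha$. The Toeplitz operator $T_a$ is defined by $(T_af,h)=\int af\bar h\,dv_\alpha$.

\begin{thm}\label{bergman}
Assume that $n\ge1$, $\alpha>-1$, $1<p<\infty$ and $p\ne2$. Then there is a smooth function $a$ on the ball with $0<\inf a\le\sup a<\infty$ such that $T_a$ is not invertible on $A^p_\alpha$, and the Bergman projection of $L^2(a\,dv_\alpha)$ is unbounded on $L^p(dv_\alpha)$.
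\end{thm}

We use Seip's density theorem \cite{Se}, in the form given in \cite[Ch.~5]{HKZ}. A hyperbolically separated sequence $\Lambda$ in the disc is sampling for $A^p_\alpha$ if and only if its lower density satisfies $D^-(\Lambda)>(\alpha+1)/p$. It is interpolating if and only if its upper density satisfies $D^+(\Lambda)<(\alpha+1)/p$. Every positive number occurs as $D^-(\Lambda)=D^+(\Lambda)$ for some separated $\Lambda$.

\begin{proof}
By duality we may assume that $p<2$. Put $q=p'$, and first let $n=1$. Choose a separated $\Lambda$ with $D^\pm(\Lambda)=(\alpha+1)/2$, and let
$$
\nu=\sum_{\zeta\in\Lambda}(1-|\zeta|^2)^{\alpha+2}\delta_\zeta .
$$
The sequence $\Lambda$ is interpolating for $A^p_\alpha$, and remains so when one point is added. Hence the restriction map $R_p:A^p_\alpha\to L^p(\nu)$ is onto and has a non-trivial kernel. The sequence is also sampling for $A^q_\alpha$, so $R_q^*:L^p(\nu)\to A^p_\alpha$ is onto. Thus $T_\nu=R_q^*R_p$ is onto but not one-to-one on $A^p_\alpha$.

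This property is stable under small perturbations. Indeed, operators near a surjective operator are uniformly surjective. If invertible operators converged to $T_\nu$, their inverses would be uniformly bounded, and $T_\nu$ would be invertible.

Fix $r_0$ so small that the discs $\Omega_\zeta$ with centres $\zeta\in\Lambda$ and radii $2r_0(1-|\zeta|)$ are disjoint and lie well inside the unit disc, say $r_0\le1/4$. For $r<r_0$ choose smooth functions $0\le\eta_\zeta\le C_r$, supported where $|z-\zeta|\le r(1-|\zeta|)$, with $\int\eta_\zeta\,dv_\alpha=\nu(\{\zeta\})$. By Cauchy's estimates and the sub-mean value inequality,
$$
\Big|\int\eta_\zeta f\bar h\,dv_\alpha-\nu(\{\zeta\})f(\zeta)\overline{h(\zeta)}\Big|
\le Cr\,\|f\|_{L^p(\Omega_\zeta,dv_\alpha)}\|h\|_{L^q(\Omega_\zeta,dv_\alpha)} .
$$
Set $a=r+\sum\eta_\zeta$. Summing over $\zeta$ and using H\"older's inequality, we get $\|T_a-T_\nu\|\le Cr$ on $A^p_\alpha$. For small $r$ there is therefore a non-zero $f\in A^p_\alpha$ with $T_af=0$.

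For $n>1$ take $a$ and $f$ from the disc with the parameter $\alpha+n-1$, and regard them as functions of $z_1$. Integration in the other variables shows that $f\in A^p_\alpha$ and that $af$ is orthogonal to all monomials. So again $T_af=0$.

Finally, let $P_a$ be the Bergman projection of $L^2(a\,dv_\alpha)$. If it were bounded on $L^p$, then it would be bounded on $L^q$ by self-adjointness. For $h\in A^q_\alpha$ the function $P_a(h/a)$ would belong to $A^q_\alpha$ and satisfy $T_aP_a(h/a)=h$. Then $T_a$ would be onto on $A^q_\alpha$, and hence one-to-one on $A^p_\alpha$. This is a contradiction.
\end{proof}

\begin{rem}
The symbols in Theorems~\ref{main2}(2) and~\ref{bergman} must depend on $p$. A fixed symbol that is bounded above and below gives an invertible operator for $p=2$, and hence for $p$ near $2$ by \v Sne\u\i berg's stability theorem \cite{Sn}.
\end{rem}

\end{document}
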